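# When Does Budget Pacing Work? A Complete Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pacing equilibria of second-price auction markets can be non-unique and are PPAD-hard to approximate. Several sufficient conditions for good behavior are known. We give a necessary and sufficient one.

Fix any collection of smooth market segments, and consider all markets assembled from these segments and from posted-price inventory. For second-price auctions, three properties of this class are equivalent:

- equilibria are unique;
- the pacing dynamics converge;
- there is one $p\in[1,\infty]$ for which every spend Jacobian is $\ell_p$-accretive.

The first two refer to markets satisfying a mild non-degeneracy condition. When the properties hold, damped pacing is a fully polynomial approximation scheme. When they fail, constant-accuracy equilibria are PPAD-hard. For arbitrary auction formats, exactly two more tractable cases appear: potential markets and gross-substitutes markets. Several sharp thresholds follow.

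## 1. Introduction

Advertising platforms enforce budgets by scaling each advertiser's bids by a multiplier, which a feedback controller adjusts. The steady states are the pacing equilibria of Conitzer, Kroer, Sodomka and Stier-Moses [CKSS]. Afiouni and Kroer [AK] ask under what conditions on competition the second-price equilibrium is unique and the controllers converge to it.

**Previous results.** First-price pacing is tractable [BCI, CKP], and its good properties extend to mechanisms in which rivals cannot raise a bidder's payment [AK2].

Second-price equilibria need not be unique [CKSS]. They are PPAD-hard to compute [CKK] and to approximate within a constant [CL], and Liu [Liu] proved hardness for every nontrivial constant. Exact algorithms exist when the number of bidders or goods is constant (see [HYWL]). Related autobidding dynamics can oscillate or be chaotic [PPS, AGPS].

The known positive results for large second-price markets are sufficient conditions:

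- a P-function condition, which gives uniqueness [BBW];
- strong monotonicity of expenditures, which gives convergence [BG];
- smoothness and tail conditions on the values [CMY];
- *own-spend dominance*, meaning row diagonal dominance of the spend Jacobian, which gives uniqueness and convergence [AK].

To our knowledge, none of these has a converse. What happens when dominance fails is left open in [AK].

**What is new.** We classify all classes of markets that are generated by a collection of segments, in the manner of Schaefer's theorem for constraint satisfaction [Sch]. The well-behaved second-price classes are described by a single family of conditions, indexed by $p\in[1,\infty]$. The case $p=\infty$ is weak own-spend dominance. The case $p=2$ is the analogue, in logarithmic coordinates, of the monotonicity in [BG]. Every $p$ is needed.

The sufficiency proofs use standard contraction arguments. The main contribution is necessity. If a class satisfies none of these conditions, then it contains markets with multiple equilibria, markets with non-convergent dynamics, and a PPAD-hard family.

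## 2. Model and results

### 2.1 Markets

Bidder $i$ bids $e^{\beta_i}$ times her values, where $\beta_i\le 0$.

A **segment** is a kind of inventory contested by $d\ge1$ roles. It consists of:

- total values $\bar v_1,\dots,\bar v_d>0$;
- a spend map $s:\mathbb R^d\to\mathbb R^d_{\ge0}$, where $s_a(y)$ is the spend of role $a$ at log multipliers $y$;
- an open set $\Omega\subseteq\mathbb R^d$ on which $s$ is $C^1$.

We assume only that $s_a$ is nondecreasing in $y_a$ and that nobody pays more than her bid: $s_a(y)\le \bar v_ae^{y_a}$. The set $\Omega$ lists the competitive situations that are allowed, for example those in which nobody wins more than 90% of the items. A **library** $\mathcal L$ is any set of segments, finite or not.

A **side inventory** is a one-role segment whose items have value 1 and are sold at posted prices. Its spend $g$ may be any nonzero $C^1$ function with $g(-\infty)=0$ and with $g'\ge0$ compactly supported. The log prices then have density $e^{-z}g'(z)$, and the total value is $\int e^{-z}g'(z)\,dz$. Equivalently, these are second-price auctions against a bidder who is never paced.

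A **market** has $n$ bidders, budgets $B_i>0$, and finitely many copies of segments, with every bidder in at least one copy. A copy has a mass $m>0$, a tuple $I$ of distinct bidders filling its roles, and a shift $z\in\mathbb R^d$ that rescales their values. If bidder $i$ fills role $a$, the copy adds $m\,s_a(z+\beta_I)$ to her spend $S_i(\beta)$ and $m e^{z_a}\bar v_a$ to her total value $V_i$.

As in [AK], put $\ell_i=\min\{0,\log(B_i/V_i)\}$ and $\mathcal B=\prod_i[\ell_i,0]$. Then

$$S_i(\beta)\le B_i\quad\text{whenever }\beta_i=\ell_i. \tag{1}$$

A bidder with $\beta_i<\ell_i$ is paced and underspends, so only profiles in $\mathcal B$ matter.

The market is an **$\mathcal L$-market** if it uses only side inventories and segments of $\mathcal L$, and each copy of the latter has $z+\beta_I\in\Omega$ for all $\beta\in\mathcal B$. Bidders with $\ell_i=0$ never move and never overspend, so we delete their coordinates from $\beta$, $S$ and $DS$.

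The market is **strict** if each remaining bidder's spend on side inventory has positive derivative on $[\ell_i,0]$. The derivative may be arbitrarily small. Strictness removes the borderline cases in which equilibria form a continuum.

A profile $\beta\in\mathcal B$ is an **$\varepsilon$-equilibrium** if, for all $i$,

$$S_i(\beta)\le B_i+\varepsilon,\qquad \beta_i<0\ \Rightarrow\ S_i(\beta)\ge B_i-\varepsilon. \tag{2}$$

An **equilibrium** is a $0$-equilibrium. The **pacing dynamics** (projected dual descent) with step $h>0$ iterate

$$T(\beta)=\Pi_{\mathcal B}\big[\beta-h(S(\beta)-B)\big].$$

By (1), the fixed points of $T$ are exactly the equilibria. One exists by Brouwer's theorem.

### 2.2 Second-price segments

A **second-price segment** is given by a finite measure on integrable nonnegative values $(v_0,v_1,\dots,v_d)$. Role $i\ge1$ bids $b_i=e^{y_i}v_i$. The outside bid $b_0=v_0$ is never paced and may be zero. The highest bidder wins and pays the second-highest bid.

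For distinct $i,k\in\{0,\dots,d\}$, let $\nu^y_{ik}$ be the price-weighted distribution of $\log(b_i/b_k)$ over the items where $i$ and $k$ are the top two bidders. We assume the regularity conditions of [AK] on $\Omega$:

- **(R1)** Near zero, $\nu_{ik}^y$ has a density that is jointly continuous in its argument and $y$.
- **(R2)** The price-weighted mass of items whose top three log bids lie within $t$ is $o(t)$. Ties for second place at a positive price are null.

Let $D_{ik}=D_{ki}$ be the density of $\nu_{ik}^y$ at zero, and let $P_{ik}$ be the spend of $i$ on items where $k$ sets the price. The Jacobian identity of [AK, §4], whose proof is local, says that $J=Ds$ satisfies

$$J_{ik}=P_{ik}-D_{ik}\quad(i\ne k),\qquad J_{ii}=D_{i0}+\sum_{k\ne 0,i}D_{ik}. \tag{3}$$

### 2.3 Accretive matrices

A square matrix $A$ is **$p$-accretive** if $\|e^{-tA}\|_p\le1$ for all $t\ge0$. By the classical theory of logarithmic norms [LP, DJB], this is equivalent to:

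- $\sum_i \operatorname{sgn}(x_i)|x_i|^{p-1}(Ax)_i\ge0$ for all $x$, when $1<p<\infty$;
- $A_{ii}\ge\sum_{k\ne i}|A_{ik}|$ for all $i$, when $p=\infty$;
- $A_{kk}\ge\sum_{i\ne k}|A_{ik}|$ for all $k$, when $p=1$.

Nonnegative diagonal matrices are $p$-accretive. The property is preserved by nonnegative combinations, relabeling, padding with zero rows and columns, and passing to principal submatrices. For every $p$ it implies

$$A_{11}+A_{22}\ge A_{12}+A_{21}. \tag{4}$$

To see this, take $x=e_1-e_2$, or add two dominance inequalities.

### 2.4 The theorems

Let $\mathcal J$ be the set of all Jacobians $Ds(y)$, over segments of $\mathcal L$ and points $y\in\Omega$. Consider three conditions.

- **(Con)** There is one $p\in[1,\infty]$ such that all matrices in $\mathcal J$ are $p$-accretive.
- **(Pot)** All matrices in $\mathcal J$ are symmetric.
- **(Sub)** All matrices in $\mathcal J$ have nonpositive off-diagonal entries.

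For a given market, let $L\ge1$ bound the absolute row and column sums of $DS$ on $\mathcal B$, and let $\Lambda=\max\{1,\max_i|\ell_i|\}$.

**Theorem 1 (all auction formats).** Let $\mathcal L$ be any library.

1. Every strict $\mathcal L$-market has a unique equilibrium if and only if (Con) holds. In that case, in every strict $\mathcal L$-market and for all small $h$, the pacing dynamics converge geometrically from every start.
2. If (Con), (Pot) or (Sub) holds, then damped pacing dynamics find an $\varepsilon$-equilibrium of any $\mathcal L$-market in $\mathrm{poly}(n,L,\Lambda,1/\varepsilon)$ steps, each evaluating $S$ once.
3. If none of the three holds, then:
   - (a) for some constant $\varepsilon>0$, finding an $\varepsilon$-equilibrium of a strict $\mathcal L$-market is PPAD-hard;
   - (b) some strict $\mathcal L$-market has a unique equilibrium, yet for all small $h$ the pacing dynamics fail to converge from almost every start.

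The instances in 3(a) use a fixed finite list of segments, masses, shifts and budgets, and each bidder is in boundedly many copies. The input is therefore a finite combinatorial object, and $L$ and $\Lambda$ are bounded by constants. Parts 2 and 3(a) thus form a dichotomy with no gap.

For second-price auctions the three tractable cases merge into one.

**Theorem 2 (second-price auctions).** For a library $\mathcal L$ of second-price segments, the following are equivalent.

1. Condition (Con) holds.
2. Every strict $\mathcal L$-market has a unique equilibrium.
3. In every strict $\mathcal L$-market, for all small $h$, the pacing dynamics converge from every start.

If they hold, the algorithm of Theorem 1(2) applies. If they fail, both conclusions of Theorem 1(3) hold.

**Scope.** The theorems classify classes of smooth markets. An individual market in a hard class may still be well behaved. The negative results use side inventory, which plays the role that unary constraints play in conservative constraint satisfaction [Bul]. The constant $\varepsilon$ in 3(a) depends on the library.

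**Plan.** Section 3 proves the positive statements. Section 4, the key step, combines separate failures of accretivity, one for each $p$, into a single sign-reversing matrix. Section 5 builds every real matrix from it. Sections 6 and 7 turn these matrices into markets. Section 8 proves Theorem 2, and Section 9 derives the thresholds.

## 3. The positive side

**Lemma 3.** Let $G$ be $C^1$ on $\mathcal B$. Suppose that $\|DG\|_p\le K$ and that $DG-\mu I$ is $p$-accretive throughout $\mathcal B$, where $0<\mu\le K$. If $h\le \mu/(3K^2)$, then $\beta\mapsto\Pi_{\mathcal B}[\beta-hG(\beta)]$ is a $(1-h\mu/2)$-contraction in $\ell_p$.

*Proof.* For $J=DG(\beta)$,

$$\|I-hJ\|_p\le\|e^{-hJ}\|_p+h^2K^2\le e^{-h\mu}+h^2K^2\le 1-h\mu+\tfrac32h^2K^2\le1-\tfrac12h\mu .$$

Integrate along line segments. Coordinatewise clipping is nonexpansive in every $\ell_p$. ∎

The Jacobian $DS$ of an $\mathcal L$-market inherits each of (Con), (Pot) and (Sub). Also $\|DS\|_p\le L$ for every $p$, by Riesz–Thorin interpolation. Under (Con), a strict market has $DS-\mu I$ $p$-accretive on $\mathcal B$ for some $\mu>0$. Lemma 3 with $G=S-B$ then gives the uniqueness and convergence in Theorem 1(1).

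**Proof of Theorem 1(2).** Assume $\varepsilon\le1$, and set

$$\mu=\frac{\varepsilon}{4\Lambda},\qquad G(\beta)=S(\beta)-B+\mu\beta,\qquad h=\frac{\mu}{12L^2}.$$

The damped dynamics start at $\beta=0$ and iterate $\beta'=\Pi_{\mathcal B}[\beta-hG(\beta)]$. They output $\beta'$ once $\|\beta'-\beta\|_\infty\le h\varepsilon/4$.

The output is an $\varepsilon$-equilibrium. If $\beta'_i<0$, then $G_i(\beta)\ge-\varepsilon/4$. If $\beta_i'>\ell_i$, then $G_i(\beta)\le\varepsilon/4$. Moreover $S_i(\beta')-B_i$ differs from $G_i(\beta)$ by at most $\mu\Lambda+Lh\varepsilon/4\le\varepsilon/2$. Together with (1), this gives (2).

It remains to bound the number of steps.

- Under (Con), Lemma 3 applies with $K=2L$. Step $t$ has length at most $(1-h\mu/2)^t n\Lambda$.
- Under (Pot), $G=\nabla\Phi$ on $\mathcal B$ for some $\Phi$. By the standard descent inequality, each step lowers $\Phi$ by at least $\|\beta'-\beta\|_2^2/(2h)$. By (1) we have $G_i\le L\Lambda$ on $\mathcal B$, so $\Phi(0)-\min\Phi\le nL\Lambda^2$.
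- Under (Sub), $I-h\,DG$ is entrywise nonnegative, so the update preserves order. The iterates decrease from $0$ and travel a total $\ell_1$ distance of at most $n\Lambda$.

Each case gives a polynomial bound. ∎

## 4. The $\ell_p$ alternative

A **placement** of a $d\times d$ matrix on a finite set of nodes puts its rows and columns on $d$ distinct nodes and zeros elsewhere.

**Theorem 4.** Let $\mathcal J$ be any set of real square matrices with nonnegative diagonals. Suppose that no $p\in[1,\infty]$ makes all of them $p$-accretive. Then there are a finite nonnegative combination $J$ of placements of matrices from $\mathcal J$ and a vector $X$ such that

$$X_u\,(JX)_u<0\quad\text{at every node }u.$$

The idea is to place copies of the violating vectors at many geometric scales. The total effect at each scale is then a coefficient of a polynomial, and the values of that polynomial test $p$-accretivity. We pass from values to coefficients by **Pólya's theorem** [Pól]: if a homogeneous polynomial $\Psi(u,w)$ is positive on $\Delta=\{u,w\ge0,\ u+w=1\}$, then for large $M$ every coefficient of $(u+w)^M\Psi$ is strictly positive. Related local-to-global positivity arguments appear in [EMT].

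*Proof.* A *test* is a pair $(A,x)$ with $A\in\mathcal J$ and with the $|x_i|$ positive and distinct. For a test, put

$$c_i=\operatorname{sgn}(x_i)(Ax)_i,\qquad f(q)=\frac{\sum_i c_i|x_i|^q}{\sum_i|x_i|^q}\quad(q\in\mathbb R).$$

Let $f(+\infty)$ be the $c_i$ at the largest $|x_i|$, and $f(-\infty)$ the $c_i$ at the smallest. Then $f$ is jointly continuous in the test vector $x$ and in $q\in[-\infty,\infty]$.

**Step 1: for each $q\in[-\infty,\infty]$, some test has $f(q)<0$.**

- *$0<q<\infty$.* Take a matrix and a vector violating $(q+1)$-accretivity, and perturb the vector slightly to get a test.
- *$q=+\infty$.* Take a row $i$ with $A_{ii}<\sum_{k\ne i}|A_{ik}|$. Let $x_i=1$. Give each other $x_k$ modulus slightly below 1 and a sign making $A_{ik}x_k\le0$. Then $c_i<0$.
- *$q=0$.* Take a column $k$ with $A_{kk}<\sum_{i\ne k}|A_{ik}|$. Let $x_k=1$. Make the other $x_i$ tiny, with $A_{ik}x_i\le 0$. Then $\sum_ic_i$ is close to $A_{kk}-\sum_{i\ne k}|A_{ik}|<0$.
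- *$-\infty\le q<0$.* Some $A\in\mathcal J$ has a nonzero off-diagonal entry, since nonnegative diagonal matrices are accretive. Say it lies in row $i$. Fix generic $x_k$ for $k\neq i$, so that $a=\sum_{k\ne i}A_{ik}x_k\ne0$. Let $x_i=-\delta\operatorname{sgn}(a)$. As $\delta\downarrow0$, $f(q)\to-|a|<0$.

**Step 2: move to a geometric grid.** By compactness, there are finitely many tests $(A_j,x_j)$ with $\min_jf_j(q)<0$ for all $q\in[-\infty,\infty]$. This persists under small perturbations of the $x_j$. So for some $\theta>1$ close to 1, we may assume that $|x_{ji}|=\theta^{k_{ji}}$ with integers $k_{ji}$. Rescaling $x_j$ by a positive number does not change the sign of $f_j$, so we may also assume $\min_ik_{ji}=0$.

Let $K_j=\max_ik_{ji}$, and define

$$\Phi_j(u,w)=\sum_i c_{ji}\,u^{k_{ji}}w^{K_j-k_{ji}} .$$

On $\Delta$, the sign of $\Phi_j(u,w)$ is the sign of $f_j(q)$, where $\theta^q=u/w$. The endpoints of $\Delta$ correspond to $q=\pm\infty$. Hence at each point of $\Delta$ some $\Phi_j$ is negative.

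**Step 3: make every coefficient negative.** The continuous function $\sum_j\max\{-\Phi_j,0\}\,\Phi_j$ is negative on $\Delta$. Replace $\max\{-\Phi_j,0\}$ by its Bernstein approximation $G_j$ of degree $N-K_j$, which is a homogeneous polynomial with nonnegative coefficients. For large $N$, the form $\sum_jG_jΦ_j$ is still negative on $\Delta$.

By Pólya's theorem, we may multiply every $G_j$ by a power of $u+w$, increasing $N$ accordingly, so that all $N+1$ coefficients of this form are negative. Write $G_j=\sum_{t=0}^{N-K_j} g_{jt}u^tw^{N-K_j-t}$. Then $g_{jt}\ge0$ and

$$\sum_{j,t,i:\ t+k_{ji}=l}g_{jt}\,c_{ji}<0\qquad(l=0,\dots,N). \tag{5}$$

**Step 4: build the matrix.** The nodes are the pairs $(l,\sigma)$ with $0\le l\le N$ and $\sigma=\pm1$. Put $X_{(l,\sigma)}=\sigma\theta^l$.

For each $j$, each $t$ and each $\tau=\pm1$, place $A_j$ with weight $g_{jt}\theta^{-t}$, sending index $i$ to the node $(t+k_{ji},\ \tau\operatorname{sgn}x_{ji})$. These nodes are distinct because the $k_{ji}$ are distinct. Let $J$ be the sum of all these placements.

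On the nodes of one placement, $X$ equals $\tau\theta^tx_j$. At the node $(l,\sigma)$ that receives index $i$, this placement therefore contributes $g_{jt}c_{ji}$ to $\sigma(JX)_{(l,\sigma)}$. For each $(j,t,i)$ with $t+k_{ji}=l$, exactly one $\tau$ sends $i$ to $(l,\sigma)$. So $\sigma(JX)_{(l,\sigma)}$ equals the left side of (5), which is negative. ∎

## 5. Gadgets

From now on we add the side inventories to $\mathcal L$. This puts the $1\times1$ matrix $[1]$ into $\mathcal J$ and does not affect (Con), (Pot) or (Sub).

A **gadget** is a finite nonnegative combination of placements of matrices from $\mathcal J$. Its nodes are divided into *ports*, *pinned* nodes, and an ordered list of *internal* nodes. Its matrix $J$ is obtained by deleting the pinned rows and columns. We require that Gaussian elimination of the internal nodes, in order, meets only positive diagonal pivots. The gadget **realizes** the Schur complement that remains on the ports.

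Every matrix in $\mathcal J$ is realizable. The realizable matrices are closed under the following operations.

- *Nonnegative combinations of placements.* Keep the non-port nodes of different gadgets disjoint.
- *Principal submatrices.* Pin a port. This does not change the pivots.
- *Pivoting on a positive diagonal entry.* Make that port the last internal node.

**Lemma 5.** If (Con) fails, then $[-1]$ is realizable. If (Pot) and (Sub) also fail, then every real square matrix is realizable.

*Proof.* By Theorem 4, some realizable $A$ has a vector $x$ with $x_i(Ax)_i<0$ for all $i$. Choose one of least size $d\ge1$.

Suppose $d>1$. Then $A_{dd}\ge0$, since otherwise $[A_{dd}]$ would be a smaller example. Add the positive number $-(Ax)_d/x_d$ to $A_{dd}$. The new matrix is realizable, its last diagonal entry is positive, and its last row annihilates $x$. Pivoting on that entry gives a matrix that maps $(x_1,\dots,x_{d-1})$ to $((Ax)_1,\dots,(Ax)_{d-1})$. This is a smaller example, a contradiction. So $d=1$, and $[-1]$ is realizable.

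We can now change diagonal entries freely. Define

$$\mathcal N=\Big\{(b,c):\begin{pmatrix}0&-b\\-c&0\end{pmatrix}\text{ is realizable}\Big\}.$$

This is a convex cone, closed under swapping coordinates. It is also closed under coordinatewise products. Indeed, if $(b,c)$ and $(b',c')$ lie in $\mathcal N$, then

$$\begin{pmatrix}0&0&-b\\0&0&-c'\\-c&-b'&1\end{pmatrix}$$

is realizable, and pivoting on its last entry leaves the off-diagonal entries $-bb'$ and $-cc'$.

Since (Sub) fails, $\mathcal N$ contains some $(b,c)$ with $b<0$. It then contains

$$(b,c)+(c,b)=(b+c)(1,1)\quad\text{and}\quad(b,c)\cdot(c,b)=bc\,(1,1).$$

At least one of $b+c$ and $bc$ is negative, so $(-1,-1)\in\mathcal N$. Multiplying by this element shows that $\mathcal N=-\mathcal N$. Thus $\mathcal N$ is a linear subspace containing $(1,1)$.

Since (Pot) fails, $\mathcal N$ also contains a pair with unequal coordinates. Hence $\mathcal N=\mathbb R^2$. Every square matrix is a sum of placements of $1\times1$ and $2\times2$ matrices. ∎

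## 6. From gadgets to markets

Fix a finite family of gadgets. A **network** is a sum of copies of these gadgets that share only ports, with each port in at most a fixed number of copies. Let $J$ be its matrix and $A$ the matrix it realizes. Fix offsets $b_i\in[-1,1]$ at the ports, and put $b_i=0$ at internal nodes.

We build a market with one bidder per node, depending on a small parameter $\eta>0$. All constants, and all $o(1)$ terms as $\eta\to0$, depend only on the family and the degree bound. They do not depend on the size of the network.

**Segments.** Choose a rational $r>0$ such that, for each of the finitely many matrices $Ds(y)$ in use, the closed cube of radius $2r$ about $y$ lies in $\Omega$. Put $\bar\beta_i=0$ at pinned nodes and $\bar\beta_i=-r$ elsewhere. Replace each placement of $m\,Ds(y)$ on nodes $I$ by a copy of that segment with mass $m$ and shift $y-\bar\beta_I$.

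Let $U_i(\beta)$ be the spend of bidder $i$ on these copies. Let the constant $W$ bound every bidder's total value in them, so that $0\le U_i\le W$ for $\beta\le0$. Pinned bidders get budget $W$, which makes $\ell_i=0$.

For the other bidders, write $\beta_i=-r+\eta x_i$. For bounded $x$,

$$U_i(\beta)=U_i(\bar\beta)+\eta\big((Jx)_i+o(1)\big). \tag{6}$$

**Ranges.** Put $R_i=1$ at the ports. When an internal node $k$ is eliminated, its current row is a linear form

$$E_k(x)=\pi_kx_k+\sum_l a_{kl}x_l,\qquad \pi_k>0,$$

where $l$ runs over the ports and later internal nodes of the same gadget. The form $E_k(x)$ equals $(Jx)_k$ plus a fixed linear combination of the $(Jx)_l$ for earlier internal nodes $l$ of that gadget. Going through the internal nodes in reverse order, choose $R_k\ge1$ with

$$\pi_kR_k\ge1+\sum_l|a_{kl}|(R_l+1). \tag{7}$$

**Side inventory.** We confine each multiplier with auxiliary goods, an idea used in [CL]. Each unpinned bidder receives a side inventory whose spend $g_i$:

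- is $0$ for $\beta_i\le-2r$ and rises to $H-W-2$ at $\beta_i=-3r/2$;
- rises to $H$ as $x_i$ goes from $-R_i-\frac14$ to $-R_i$;
- rises to $H+W+2$ as $x_i$ goes from $R_i$ to $R_i+\frac14$;
- is constant elsewhere.

Here $H$ is a large constant. She also receives mass $\eta^2$ of a fixed side inventory $\gamma$ with $0\le\gamma\le1$ and $\gamma'>0$ on $[-3r,0]$. Her budget is

$$B_i=H+U_i(\bar\beta)-\eta b_i.$$

For small $\eta$ we have $H-1\le B_i\le H+W+1$ and

$$e^{3r/2}(H-W-2)\le V_i\le e^{2r}(H+W+2)+W+1.$$

So we can fix $H$, independently of $\eta$, such that $-3r\le\ell_i\le-5r/4$. Then $|\beta_i-\bar\beta_i|\le2r$ on $\mathcal B$, and the result is a **strict $\mathcal L$-market**.

Put $w_i=g_i(\beta_i)-H$. Then $w_i\ge0$ when $x_i\ge-R_i$, and $w_i\le0$ when $x_i\le R_i$. Call a bidder *content* at $\beta$ if she satisfies (2) with $\varepsilon=\eta^2$. In the expression $Ax$, the vector $x$ is restricted to the ports.

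**Lemma 6.** For small $\eta$ and $\beta\in\mathcal B$, the following hold.

(a) A content unpinned bidder has $|x_i|<R_i+\frac14$ and $|S_i-B_i|\le\eta^2$.

(b) Suppose all internal bidders are content and $|x_i|\le\frac54$ at all ports. Then $(Jx)_k=o(1)$ at every internal node, and at every port

$$S_i-B_i=\eta\big((Ax+b)_i+o(1)\big)+w_i .$$

(c) In an $\eta^2$-equilibrium, every port has $|x_i|<\frac54$, and

$$x_i\ge-1\Rightarrow(Ax+b)_i\le o(1),\qquad x_i\le1\Rightarrow(Ax+b)_i\ge-o(1).$$

*Proof.* (a) We have

$$S_i-B_i=U_i(\beta)-U_i(\bar\beta)+\eta b_i+w_i+\eta^2\gamma(\beta_i).$$

This exceeds $1$ if $x_i\ge R_i+\frac14$. It is below $-1$ if $x_i\le-R_i-\frac14$, and then $\beta_i<0$. In neither case is the bidder content. In the remaining range $\beta_i<0$, so both inequalities of (2) apply.

(b) By (a), every $|x_i|$ is at most $R_i+\frac14$. By (6),

$$S_i-B_i=\eta\big((Jx)_i+b_i+o(1)\big)+w_i .$$

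So a content internal bidder $k$ satisfies

$$x_k\ge-R_k\Rightarrow(Jx)_k\le o(1),\qquad x_k\le R_k\Rightarrow(Jx)_k\ge-o(1). \tag{8}$$

We use induction along the elimination order within each gadget. If $(Jx)_l=o(1)$ for all earlier $l$, then $(Jx)_k=E_k(x)+o(1)$. If $x_k\ge R_k$, then (7) gives $E_k(x)\ge1$, contradicting (8). The case $x_k\le-R_k$ is symmetric. So $|x_k|<R_k$, and (8) gives $(Jx)_k=o(1)$.

At a port, $(Ax)_i-(Jx)_i$ is a bounded linear combination of boundedly many internal values $(Jx)_k$. It is therefore $o(1)$.

(c) Combine (a), (b) and the sign of $w_i$. ∎

## 7. The negative side

### 7.1 Multiple equilibria

Suppose (Con) fails. Apply Section 6 to a gadget that realizes $[-1]$, with one port labeled $1$ and $b_1=0$.

Replace $\mathcal B$ in the definition of $T$ by the box $\mathcal B\cap\{x_1\ge\frac12\}$, and take a Brouwer fixed point. All internal bidders satisfy their exact equilibrium conditions. So does the port, unless $x_1=\frac12$ and $S_1\ge B_1$. But at $x_1=\frac12$, Lemma 6(b) gives $S_1-B_1=\eta(-\frac12+o(1))<0$. So there is an equilibrium with $x_1>\frac12$.

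Now use the box $\mathcal B\cap\{x_1\le-\frac12\}$. The only exceptional case is $x_1=-\frac12$ with $S_1\le B_1$, and Lemma 6(b) again excludes it. This gives a second equilibrium and completes the proof of Theorem 1(1). ∎

### 7.2 PPAD-hardness

An instance of Pure-Circuit is a set of nodes and gates. The nodes of each gate are distinct, and each node is the output of exactly one gate. One must assign values in $\{0,1,\bot\}$ that satisfy these rules.

- NOT$(u;v)$: if $u\in\{0,1\}$, then $v=1-u$.
- NOR$(u,v;w)$: if $u=v=0$, then $w=1$. If $u=1$ or $v=1$, then $w=0$.
- PURIFY$(u;v,w)$: at least one output lies in $\{0,1\}$. If $u\in\{0,1\}$, then $v=w=u$.

The problem is PPAD-complete even when every node has total degree at most 3 [DFHM].

Suppose all three conditions fail. By Lemma 5, we can fix gadgets realizing $\pm\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Given a circuit, make each node a port, and use one gadget per wire so that $F=Ax+b$ is as follows.

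| Gate | Output coordinates of $F$ |
|---|---|
| NOT$(u;v)$ | $F_v=x_u$ |
| NOR$(u,v;w)$ | $F_w=x_u+x_v+1$ |
| PURIFY$(u;v,w)$ | $F_v=\frac12-x_u$ and $F_w=-\frac12-x_u$ |

Fix a rational $\eta$ so small that the errors in Lemma 6(c) are below $\frac14$. This choice does not depend on the circuit.

Given an $\eta^2$-equilibrium, decode $x_i\ge1$ as $1$, decode $x_i\le-1$ as $0$, and decode everything else as $\bot$. By Lemma 6(c), $F_i\ge\frac12$ forces the value $0$, and $F_i\le-\frac12$ forces the value $1$.

The NOT rule follows at once. For NOR, two inputs equal to $0$ give $F_w\le-1$, and one input equal to $1$ gives $F_w\ge1-\frac54+1=\frac34$. For PURIFY, a Boolean input is copied to both outputs. In addition, $x_u\le0$ forces $v=0$ and $x_u\ge0$ forces $w=1$, so one output is always Boolean.

The market has linear size, and its segments, masses, shifts and budgets come from a fixed finite list. This proves Theorem 1(3a), with $\varepsilon=\eta^2$. ∎

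### 7.3 Non-convergence

We again suppose that all three conditions fail. Call an invertible $3\times3$ matrix $X$ *rigid* if $x=0$ is the only point of $[-\frac54,\frac54]^3$ satisfying

$$(Xx)_i>0\Rightarrow x_i\le-1,\qquad (Xx)_i<0\Rightarrow x_i\ge1\qquad(i=1,2,3). \tag{9}$$

Rigidity is an open condition. Indeed, (9) is closed in $(X,x)$, and a nonzero solution for an invertible $X$ has $\|x\|_\infty\ge1$.

For signs with $\sigma_1\sigma_2\sigma_3=1$, define $(X_\sigma x)_i=\sigma_ix_{i-1}$, with indices taken mod 3. Each $X_\sigma$ is rigid. If $x_{i-1}\neq0$, then (9) forces $\operatorname{sgn}x_i=-\sigma_i\operatorname{sgn}x_{i-1}$, and going once around the cycle gives a contradiction. The four inverses $X_\sigma^{-1}=X_\sigma^{\mathsf T}$ sum to zero.

**An unstable network.** On three ports, sum gadgets realizing the nine matrix units $e_ie_k^{\mathsf T}$ and their nine negatives. The sum realizes $0$. Write its matrix, ports first, as

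$$J=\begin{pmatrix}*&Y\\C&Z\end{pmatrix},\qquad\text{and put}\qquad M=I+YZ^{-2}C.$$

The matrix $Z$ is block diagonal, so $YZ^{-2}C$ is a sum of one term per gadget. Each term is unchanged when its gadget is multiplied by a positive weight. We may assume $M\ne0$, because if $M=0$, then duplicating every gadget gives $M=-I$.

For $\delta>0$,

$$\sum_\sigma\operatorname{tr}\big((X_\sigma^{-1}-\delta M^{\mathsf T})M\big)=-4\delta\operatorname{tr}(M^{\mathsf T}M)<0 .$$

Taking $\delta$ small, we obtain a rigid matrix $X$ with $\operatorname{tr}(X^{-1}M)<0$.

For small $t>0$ and each pair $(i,k)$, change the weight of one gadget for $e_ie_k^{\mathsf T}$ from $1$ to $1+tX_{ik}$. The network now realizes the rigid matrix $tX$, and $M$ is unchanged. Block inversion gives

$$\operatorname{tr}J^{-1}=\operatorname{tr}Z^{-1}+t^{-1}\operatorname{tr}(X^{-1}M).$$

The first term stays bounded as $t\to0$. Fix $t$ so small that $\operatorname{tr}J^{-1}<0$. Then $J$ is invertible and has an eigenvalue with negative real part.

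**The market.** Apply Section 6 to this network with $b=0$. By Lemma 6(c), any limit of equilibrium port vectors as $\eta\to0$ solves (9), so it is $0$. By Lemma 6(b) and the invertibility of $Z$, the internal coordinates also tend to $0$.

For small $\eta$, all equilibria therefore lie in the cube $\|x\|_\infty\le\frac12$, which is interior to $\mathcal B$. On this cube $DS=J+o(1)$, so $S$ is injective there. Hence there is exactly one equilibrium $\beta^*$, and $DS(\beta^*)$ has an eigenvalue with negative real part.

Let $h<1/L$. The function $\beta_i-h(S_i-B_i)$ is increasing in $\beta_i$. We have $S_i>B_i$ at $\beta_i=0$ by the proof of Lemma 6(a), and $S_i\le B_i$ at $\beta_i=\ell_i$. So the projection in $T$ never acts. Thus $T$ is $C^1$ and bi-Lipschitz, and $DT(\beta^*)$ has an eigenvalue of modulus greater than 1.

By the center-stable manifold theorem [Shub, Theorem III.7], the points whose forward orbits stay near $\beta^*$ lie in an embedded $C^1$ disc of positive codimension. A convergent orbit must converge to $\beta^*$, so it eventually enters this disc. Preimages of null sets under $T$ are null, so the convergent starts form a null set. This proves Theorem 1(3b). ∎

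## 8. Proof of Theorem 2

By Theorem 1, it suffices to show that for second-price segments each of (Sub) and (Pot) implies (Con). We show that each implies

$$P_{ik}\le2D_{ik}\quad\text{for all distinct roles } i,k. \tag{10}$$

By (3), this gives $|J_{ik}|\le D_{ik}$, and hence $\infty$-accretivity.

Under (Sub), equation (3) gives $P_{ik}\le D_{ik}$ directly.

Under (Pot), equation (3) gives $P_{ik}=P_{ki}$ on the open set $\Omega$. Fix $y\in\Omega$. For small $t>0$, put $y'=y-te_i$ and $y''=y'-te_k$.

Lowering $y_i$ by $t$ removes from $P_{ik}$ exactly the items won by a log margin of at most $t$, and it does not change the prices of the others. The same holds with $i$ and $k$ exchanged. By (R1),

$$P_{ik}(y)-P_{ik}(y')=tD_{ik}(y)+o(t),\qquad P_{ki}(y')-P_{ki}(y'')=tD_{ik}(y)+o(t).$$

An item on which $k$ is first and $i$ is second at $y''$ has the same top two bidders at $y$, at $e^t$ times the price. So $P_{ki}(y'')\le e^{-t}P_{ki}(y)$. Adding the two displayed equations and using $P_{ik}=P_{ki}$ gives

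$$(1-e^{-t})P_{ik}(y)\le2tD_{ik}(y)+o(t).$$

Letting $t\to0$ proves (10). ∎

## 9. Sharp thresholds

Call a class of markets **stable** if its strict markets have unique equilibria and convergent dynamics, and the algorithm of Theorem 1(2) works on it. Call it **hard** if it contains a strict market with multiple equilibria and satisfies both conclusions of Theorem 1(3). For a library, these terms refer to its $\mathcal L$-markets, which may include side inventory.

### 9.1 How many auctions must be close?

**Corollary 7.** Consider the second-price markets in which every two bidders satisfy $P_{ik}+P_{ki}\le\kappa D_{ik}$ throughout $\mathcal B$. Outside bids are not counted as bidders. This class is stable for $\kappa\le4$. It is hard for every $\kappa>4$, even if we require $P_{ik}\le\frac\kappa2D_{ik}$ for all ordered pairs.

*Proof.* By (3),

$$x^{\mathsf T}Jx=\sum_iD_{i0}x_i^2+\sum_{i<k}\Big[D_{ik}(x_i-x_k)^2+(P_{ik}+P_{ki})x_ix_k\Big]. \tag{11}$$

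Since $(x_i-x_k)^2\ge-4x_ix_k$, each bracket is nonnegative when $\kappa\le4$. In a strict market, $D_{i0}$ is bounded away from zero for every bidder who can move. So Section 3 applies with $p=2$.

For $\kappa>4$, take two roles with $v_2=1$ and with $\log v_1$ having a smooth, compactly supported density $f$. At $y=0$,

$$D_{12}=f(0),\qquad P_{12}=\int_0^\infty f(z)\,dz,\qquad P_{21}=\int_{-\infty}^0e^zf(z)\,dz.$$

Choose $f$ so that $D_{12}=1$ and $P_{12},P_{21}\in(2,\kappa/2)$. Let $\Omega$ be a neighborhood of $0$ on which $P_{ik}<\frac\kappa2D_{ik}$. The Jacobian at $0$ violates (4), so this one-segment library is hard by Theorem 2. The inequalities $P_{ik}\le\frac\kappa2D_{ik}$ add over copies. ∎

Among auctions where $i$ and $k$ are the top two bidders, those decided by a log margin below $t$ carry a share $2tD_{ik}/(P_{ik}+P_{ki})+o(t)$ of the revenue. So, to first order, the threshold is this: **half a percent of each pair's revenue must come from auctions decided by less than one percent.**

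The condition of [AK] reads $\sum_k\min\{P_{ik},D_{ik}\}>\frac12\sum_kP_{ik}$. With the sums taken over rival bidders, Corollary 7 shows that $\frac12$ cannot be replaced by any smaller constant.

### 9.2 Logit markets

In a logit segment, $\log v_i=\sigma\xi_i$, where the $\xi_i$ are independent standard Gumbel variables and $\sigma\in(0,1)$. Let $w_i(y)$ now denote the win share of role $i$. By [AK, §6], these segments satisfy (R1) and (R2), and

$$P_{ik}=\rho(w_i)D_{ik},\qquad\rho(w)=\sigma\int_0^1(1-tw)^{\sigma-2}\,dt .$$

The function $\rho$ is increasing and strictly convex, and it tends to infinity as $w\to1$. Also $\rho(\frac12)<\int_0^1(1-t/2)^{-2}dt=2$. So $\rho(w)+\rho(1-w)$ is strictly increasing on $[\frac12,1)$, and there is a unique $\omega^*\in(\frac12,1)$ with

$$\rho(\omega^*)+\rho(1-\omega^*)=4 .$$

**Corollary 8.** The library of logit segments with $\Omega=\{y:\max_iw_i(y)<\omega\}$ is stable for $\omega\le\omega^*$ and hard for $\omega>\omega^*$.

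*Proof.* Suppose $w_k\le w_i<\omega^*$, and put $w=\max\{w_i,\frac12\}$. Since $w_i+w_k\le1$,

$$\rho(w_i)+\rho(w_k)\le\rho(w)+\rho(1-w)<4.$$

By (11), the Jacobian is positive definite. Conversely, a two-role segment with $\omega^*<w_1<\omega$ violates (4). ∎

Because the Jacobian is positive definite, Lemma 3 also applies to the logit markets of [AK], which have no side inventory. Their uniform win-share theorem gives uniqueness and convergence under the stronger requirement $\rho(\omega)<2$. For $\sigma=\frac12$, that allows win shares up to $86.6\%$, while $\omega^*\approx94.6\%$.

### 9.3 Noise alone does not help

Some restriction on the relative strength of bidders is needed, whatever the value distribution.

**Corollary 9.** Every second-price segment with $d\ge2$, with $v_1>0$ almost everywhere, and with $\Omega=\mathbb R^d$ forms a hard library by itself.

*Proof.* Otherwise (4) holds everywhere, so $s_1-s_2$ is nondecreasing in the direction $e_1-e_2$. Moving to infinity in that direction gives

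$$s_1(y)-s_2(y)\le K:=\int\max_{k\ne1,2}b_k,$$

and $K$ does not depend on $y_1$ or $y_2$. As $y_1\to\infty$, we have $s_2\to0$ and $s_1\to\int\max_{k\neq1}b_k\ge\bar v_2e^{y_2}$. So $\bar v_2e^{y_2}\le K$ for all $y_2$, which is impossible. ∎

### 9.4 Between first price and second price

**Corollary 10.** Fix $\lambda\in[0,1]$. Let the winner pay $\lambda$ times her own bid plus $1-\lambda$ times the second-highest bid. The library of all such segments satisfying (R1) and (R2) is stable for $\lambda\ge\frac12$ and hard for $\lambda<\frac12$.

*Proof.* Let $s^{\rm FP}$ be first-price spend. By [AK, §4], its Jacobian has off-diagonal entries $-D_{ik}$ and diagonal entries $s_i^{\rm FP}+\sum_{k\ne i}D_{ik}$. Hence

$$J_{ik}=(1-\lambda)P_{ik}-D_{ik},\qquad J_{ii}=\lambda s_i^{\rm FP}+\sum_{k\ne i}D_{ik}.$$

Since $s^{\rm FP}_i\ge\sum_kP_{ik}$, this matrix is $\infty$-accretive when $\lambda\ge\frac12$.

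For $\lambda<\frac12$, take a unit mass of items with values $(1+\delta,1)$. The Jacobian at $y=0$ is

$$\begin{pmatrix}\lambda(1+\delta)&1-\lambda\\0&0\end{pmatrix}.$$

For small $\delta>0$ it violates (4), (Pot) and (Sub). ∎

### 9.5 Every $p$ is needed

Let $\mathcal L_p$ be the library of all second-price segments whose Jacobians are $p$-accretive. By Theorem 2, the stable second-price libraries are exactly the subsets of the $\mathcal L_p$.

**Corollary 11.** If $p\ne q$, then $\mathcal L_p\not\subseteq\mathcal L_q$. Thus the $\mathcal L_p$, for $1\le p\le\infty$, are precisely the maximal stable second-price libraries.

*Proof.* Let

$$A_p=\begin{pmatrix}1-1/p&1\\0&1/p\end{pmatrix}.$$

This matrix is $p$-accretive, by Young's inequality for $1<p<\infty$ and by inspection at the endpoints.

Suppose it is $q$-accretive with $1<q<\infty$. Taking $x=(1,-t)$ gives $1-\frac1p-t+\frac{t^q}p\ge0$ for all $t>0$, with equality at $t=1$. Differentiating at $t=1$ gives $q=p$. For $q\in\{1,\infty\}$, the dominance inequalities also force $p=q$.

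So for $q\ne p$ and small $\delta>0$, the matrix $A_p+\delta I$ is not $q$-accretive, while all matrices near it are $p$-accretive. It is the Jacobian at $y=0$ of a second-price segment: take a unit mass of items with values $(2,1)$, and add posted-price items that supply the two diagonal entries. Let $\Omega$ be a small neighborhood of $0$. ∎

## References

- [AGPS] I. Anagnostides, I. Gemp, G. Piliouras, K. Spendlove. Chaos in autobidding auctions. arXiv:2602.09118.
- [AK] S. Afiouni, C. Kroer. Convergence of pacing dynamics in second-price auction markets. arXiv:2611.39388.
- [AK2] S. Afiouni, C. Kroer. Pacing equilibria in abstract mechanisms. arXiv:2609.27285.
- [BBW] S. Balseiro, O. Besbes, G. Weintraub. Repeated auctions with budgets in ad exchanges: approximations and design. *Management Science* 61, 2015.
- [BCI] C. Borgs, J. Chayes, N. Immorlica, K. Jain, O. Etesami, M. Mahdian. Dynamics of bid optimization in online advertisement auctions. WWW 2007.
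- [BG] S. Balseiro, Y. Gur. Learning in repeated auctions with budgets: regret minimization and equilibrium. *Management Science* 65, 2019.
- [Bul] A. Bulatov. Complexity of conservative constraint satisfaction problems. *ACM Trans. Comput. Logic* 12, 2011.
- [CKK] X. Chen, C. Kroer, R. Kumar. The complexity of pacing for second-price auctions. *Math. Oper. Res.* 49, 2024.
- [CKP] V. Conitzer, C. Kroer, D. Panigrahi, O. Schrijvers, N. Stier-Moses, E. Sodomka, C. Wilkens. Pacing equilibrium in first price auction markets. *Management Science* 68, 2022.
- [CKSS] V. Conitzer, C. Kroer, E. Sodomka, N. Stier-Moses. Multiplicative pacing equilibria in auction markets. *Operations Research* 70, 2022.
- [CL] X. Chen, Y. Li. Constant inapproximability of pacing equilibria in second-price auctions. arXiv:2501.15295.
- [CMY] Chen, Morgenstern, Yang. Beyond the PPAD hardness of auto-bidding auctions. 2026.
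- [DFHM] A. Deligkas, J. Fearnley, A. Hollender, T. Melissourgos. Pure-Circuit: tight inapproximability for PPAD. arXiv:2209.15149.
- [DJB] A. Davydov, S. Jafarpour, F. Bullo. Non-Euclidean contraction theory for robust nonlinear stability. arXiv:2103.12263.
- [EMT] M. Einsiedler, R. Mouat, S. Tuncel. When does a submodule of $(\mathbb R[x_1,\dots,x_k])^n$ contain a positive element? *Monatsh. Math.* 140, 2003.
- [HYWL] Y. Huang, Y. Yan, Z. Wang, Z. Liu. Pacing equilibria in second-price auctions with few goods. arXiv:2605.09332.
- [Liu] Z. Liu. Tight inapproximability of pacing and throttling equilibria in second-price auctions. arXiv:2608.16682.
- [LP] G. Lumer, R. Phillips. Dissipative operators in a Banach space. *Pacific J. Math.* 11, 1961.
- [Pól] G. Pólya. Über positive Darstellung von Polynomen. *Vierteljschr. Naturforsch. Ges. Zürich* 73, 1928.
- [PPS] R. Paes Leme, G. Piliouras, J. Schneider, K. Spendlove, S. Zuo. Complex dynamics in autobidding systems. arXiv:2406.19350.
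- [Sch] T. Schaefer. The complexity of satisfiability problems. STOC 1978.
- [Shub] M. Shub. *Global Stability of Dynamical Systems.* Springer, 1987.
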